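\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exam}{Example}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\title[The zero property and the gauge condition]
{The zero property and the gauge condition for harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagatomo extended a theorem of Takahashi from spheres to Grassmannians: a map is
harmonic exactly when a certain space of sections solves a self-adjoint equation
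$\Delta t+At=0$. We determine all complete targets for which such a theorem
holds. They are the homogeneous spaces, and every target is allowed if
self-adjointness is dropped. We then study the resulting do Carmo--Wallach theory
without the Einstein--Hermitian condition. For harmonic two-spheres in
Grassmannians we find the sharp bound for the dimension of the moduli space in
terms of the splitting type of the bundle. For two-spheres of non-zero degree in
$\C P^n$, the gauge condition for the canonical connection implies the
Einstein--Hermitian condition.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out how far the description of harmonic maps
by vector bundles extends.

By a theorem of Takahashi \cite{Tak}, a map into a sphere is harmonic if and only
if its coordinate functions solve a common equation $\Delta t=ht$. Nagatomo
replaced functions by sections of the universal quotient bundle $Q$ over a real
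or complex Grassmannian $Gr_p(W)$. A space of sections is said to have the
{\it zero property} if $\Delta t(x)=0$ whenever $t$ lies in the space and $t(x)=0$.

\begin{thm}[{\cite[Theorem 3.5 and Lemma 3.2]{Nag}}]\label{Nag}
A map $f:M\to Gr_p(W)$ is harmonic if and only if $W$, viewed as a space of
sections of $f^*Q$, has the zero property. In that case $\Delta t=-At$ for all
$t\in W$, where $A$ is a self-adjoint non-positive endomorphism of $f^*Q$, and
$|df|^2=-\tr A$.
\end{thm}

We ask for which targets there is a theorem of this kind.

\begin{defn}
Let $N$ be a Riemannian manifold. A {\it triple} $(E,\nabla,W)$ on $N$ consists
of a real vector bundle $E$ with a fibre metric $h$, a metric connection $\nabla$
and a finite-dimensional space $W$ of sections which globally generates $E$. It
is a {\it Takahashi triple} if, for every Riemannian manifold $M$ and every smooth
map $f:M\to N$,
$$
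f\ \text{is harmonic}\iff f^*W\subset\Gamma(f^*E)\ \text{has the zero property}.
$$
A harmonic map $f$ then has a {\it mean curvature operator}, the unique
$A\in\Gamma(\End f^*E)$ with $\Delta t=-At$ for all $t\in f^*W$. A Takahashi
triple is {\it symmetric} if $A$ is symmetric for every harmonic map.
\end{defn}

The answer, proved in \S3, is as follows.

\begin{main}\label{M1}
Let $(N,g_N)$ be a complete connected Riemannian manifold.
\begin{enumerate}
\item $N$ carries a Takahashi triple for which $|df|^2=-\tr A$.
\item $N$ carries a symmetric Takahashi triple if and only if $N$ is homogeneous.
Such a triple can then be chosen so that $|df|^2=-\tr A$.
\item If $N$ is compact and homogeneous, then, after $g_N$ is multiplied by a
constant, there is a symmetric Takahashi triple for which $A$ is non-positive and
$|df|^2=-\tr A$.
\end{enumerate}
\end{main}

Thus, up to scale, all of Theorem \ref{Nag} holds for a compact target exactly
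when the target is homogeneous. The invariant metric is arbitrary. Homogeneity is
forced because the Wronskians of elements of $W$ are Killing $1$-forms; their
pull-backs are the conserved currents used by H\'elein \cite{Hel}. Most of the
work lies in the converse, where (3) uses rapidly rotating maps in the manner of
Nash \cite{Nash}. The bundles that we construct have large rank and are not
canonical, but there is a natural choice for flag manifolds.

In \S4 we turn to the main application of Theorem \ref{Nag}, the generalization
\cite[Theorem 5.5]{Nag} of the theory of do Carmo and Wallach \cite{DW}. It
describes by linear equations the harmonic maps into Grassmannians which induce a
given connection $\nabla$ on a bundle $V$ (the {\it gauge condition}) and satisfy
$A=-\mu\,Id$ with $\mu$ constant (the {\it Einstein--Hermitian condition}). These
equations have since been solved for several families of homogeneous bundles
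\cite{MNT,MN1,KN,MN2}. We allow arbitrary $\nabla$ and $A$. We write
$\mathcal M(\nabla,A)$ for the set of gauge equivalence classes of full harmonic
maps with these data, into Grassmannians of all dimensions. It is a compact convex
set, and we attach a trace-free, divergence-free symmetric tensor to each of its
directions.

In \S5 this is applied to the two-sphere. Put $\beta(d)=\lfloor (d-2)^2/4\rfloor$
for $d\geq4$ and $\beta(d)=0$ for $d\leq 3$.

\begin{main}\label{M2}
Let $S^2$ have any metric. Let $V\to S^2$ be a complex or real vector bundle with
a metric connection $\nabla$ and a self-adjoint endomorphism $A$. Let
$\OO(a_1)\oplus\dots\oplus\OO(a_q)$ be the holomorphic type that $\nabla$ gives
to $V$ in the complex case, and to $V\otimes\C$ in the real case. If
$\mathcal M(\nabla,A)$ is not empty, then
$$
\dim\mathcal M(\nabla,A)\leq
\begin{cases}
2\sum_{i,j}\beta(a_i-a_j) & (V\ \text{complex}),\\[2pt]
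2\sum_{i<j}\beta(a_i+a_j)+\sum_{a_i>0}a_i(a_i-1) & (V\ \text{real}).
\end{cases}
$$
For every holomorphic type, equality holds for some $(\nabla,A)$. In particular,
a full harmonic two-sphere in a Grassmannian is determined up to congruence by
$(\nabla,A)$ if $\max a_i-\min a_i\leq3$, and this statement fails for every
other type.
\end{main}

In rank one this is the known rigidity of harmonic two-spheres in spheres and
complex projective spaces \cite{BJRW,BW}. For a real bundle of rank two and degree
$a\geq0$ the bound is $a(a-1)$. This is the dimension found for the canonical
connection and $A=-\mu\,Id$ by Nagatomo \cite{Nag} (holomorphic maps, $a\leq2$),
by Macia, Nagatomo and Takahashi \cite{MNT} (holomorphic maps) and by Macia and
Nagatomo \cite{MN1}. Main Theorem \ref{M2} needs neither symmetry nor a
restriction on the rank.

In the last part of \S5 we prescribe the connection alone.

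\begin{main}\label{M3}
Let $\nabla$ be a non-flat metric connection on a Hermitian line bundle over $S^2$.
\begin{enumerate}
\item For each $n$, only finitely many full harmonic maps $S^2\to\C P^n$, up to
unitary transformations, satisfy the gauge condition for $\nabla$.
\item If $\nabla$ is the canonical connection on $\OO(k)$, $k\neq0$, over the
round sphere, then the gauge condition implies the Einstein--Hermitian condition,
and every such map is a standard (Veronese) map.
\end{enumerate}
\end{main}

The earlier characterizations of these maps in \cite{BO,BJRW} and
\cite[Theorem 7.10]{Nag} assume constant Gaussian curvature or constant energy
density. Examples show that (1) and (2) fail for the flat connection, that (2)
fails in rank two, and that finiteness in (1) cannot be improved to uniqueness.
We have not been able to decide whether the gauge condition implies the
Einstein--Hermitian condition for $\OO(k)\to\C P^m$ when $m\geq2$ and $k\ne0$.

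\section{Preliminaries}

\subsection{Harmonic maps}
Manifolds are connected and of positive dimension. A map $f:M\to N$ is harmonic if
$\tau(f)=\tr\nabla df$ vanishes. On a bundle with a connection we put
$\Delta=-\tr\nabla^2$. For a section $t$ of a bundle over $N$ and an orthonormal
frame $e_i$ on $M$, the chain rule reads
\begin{equation}\label{chain}
\Delta(f^*t)=-\sum_i\nabla^2_{df(e_i),df(e_i)}t-\nabla_{\tau(f)}t .
\end{equation}

A $1$-form $\theta$ is {\it Killing} if it is dual to a Killing field, or
equivalently if $\theta(c')$ is constant along every geodesic $c$. On a
homogeneous space the Killing $1$-forms span every cotangent space. We shall use
Nash's theorem \cite{Nash} in the following form: every Riemannian metric on an
$n$-manifold can be written as $\sum d\psi_i^2$ with smooth functions $\psi_i$
whose number depends only on $n$.

\subsection{Maps into Grassmannians}\label{Grass}
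Let $\K=\R$ or $\C$. In the real case we disregard orientations. Let $V\to M$ be a
$\K$-vector bundle of rank $q$ with a metric connection $\nabla$. A map
$f:M\to Gr_p(\K^{p+q})$ together with a bundle isometry $V\cong f^*Q$ is the same
as a bundle map
$$
\Psi:M\times\K^{p+q}\to V\quad\text{with}\quad \Psi\Psi^*=Id_V,
$$
where $f(x)=\Ker\Psi_x$. The pull-back connection is $\Psi\circ d\circ\Psi^*$, so
the gauge condition is $\Psi\nabla\Psi^*=0$. The map is {\it full} if
$\Psi:\K^{p+q}\to\Gamma(V)$ is injective. {\it Gauge equivalence} identifies $\Psi$
with $\Psi U$ for every linear isometry $U$ of $\K^{p+q}$. Under the gauge
condition, Theorem \ref{Nag} says that $f$ is harmonic with mean curvature
operator $A$ if and only if $(\Delta+A)\Psi=0$.

\section{Harmonic maps into Riemannian manifolds}

In this section a prime denotes differentiation along the geodesic of $N$ with
initial velocity $X$.

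\subsection{Takahashi triples}
Consider the following conditions on a triple, where $y\in N$.
\begin{itemize}
\item[(H)] There is $B\in\Gamma(S^2T^*N\otimes\End E)$ with
$\nabla^2_{X,X}t=B(X,X)t$ for all $t\in W$ and $X\in TN$.
\item[(I$_y$)] For each non-zero $X\in T_yN$ there is $t\in W$ with $t(y)=0$ and
$\nabla_Xt\neq0$.
\end{itemize}

\begin{lemma}\label{crit}
A triple satisfying {\rm(H)}, and {\rm(I$_y$)} for all $y$, is a Takahashi triple
with $A=\sum_iB(df(e_i),df(e_i))$. Conversely, a Takahashi triple satisfies
{\rm(H)}, and {\rm(I$_y$)} for at least one $y$.
\end{lemma}

\begin{proof}
Under (H), define $A$ by the formula in the statement. Then \eqref{chain} becomes
\begin{equation}\label{basic}
\Delta t+At=-\nabla_{\tau(f)}t,\qquad t\in W.
\end{equation}
This gives the first assertion.

For a Takahashi triple, the zero property along geodesics says that
$\nabla^2_{X,X}t=0$ when $X\in T_yN$ and $t(y)=0$. As $W$ generates $E$, this is
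(H). Suppose that (I$_y$) fails everywhere. Put $S_y=\{t\in W\mid t(y)=0\}$. The
bundle map $TN\to\mathrm{Hom}(S,E)$, $X\mapsto(t\mapsto\nabla_Xt)$, has constant
rank on some open set. So its kernel contains a local vector field $Y$ without
zeros. A curve $c$ solving $\nabla_{c'}c'=Y(c)$ is not harmonic, but has the zero
property by \eqref{basic}. This is a contradiction.
\end{proof}

The {\it Wronskian} of $t,s\in W$ is the $1$-form $h(\nabla t,s)-h(t,\nabla s)$.

\begin{lemma}\label{wron}
Condition {\rm(H)} holds with every $B(X,X)$ symmetric if and only if all
Wronskians are Killing.
\end{lemma}

\begin{proof}
The derivative of the Wronskian along a geodesic is
$h(\nabla^2_{X,X}t,s)-h(t,\nabla^2_{X,X}s)$. It vanishes if (H) holds with $B$
symmetric. Conversely, suppose that it vanishes for all $t$ and $s$. Since $W$
generates $E$, $t(y)=0$ then implies $\nabla^2_{X,X}t=0$ for $X\in T_yN$. So $B$
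exists, and it is symmetric.
\end{proof}

\begin{prop}\label{nec}
If $N$ is complete and carries a symmetric Takahashi triple, then $N$ is
homogeneous.
\end{prop}

\begin{proof}
The operator $B(X,X)$ is the mean curvature operator of a geodesic, so it is
symmetric and the Wronskians are Killing. Take $y$ satisfying (I$_y$). For
$0\neq X\in T_yN$, choose $t$ as in (I$_y$) and $s\in W$ with $s(y)=\nabla_Xt$.
Their Wronskian does not vanish on $X$. Hence Killing fields span $T_yN$. They are
complete, so the isometry group has an open orbit. Such an orbit contains a ball of
fixed radius about each of its points. It is therefore closed, and equals $N$.
\end{proof}

\begin{exam}
Let $N$ be homogeneous, $E=TN$, and $W$ the space of Killing fields. The Jacobi
equation is (H) with $B(X,X)=-R(\cdot,X)X$, so $\tr B=-\mathrm{Ric}$. Condition
(I$_y$) says that the isotropy algebra annihilates no non-zero tangent vector.
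This gives symmetric Takahashi triples on flag manifolds with any invariant metric
and on symmetric spaces without Euclidean factor. It gives nothing when the
isotropy group is finite.
\end{exam}

\subsection{Constructions}
We take $E=N\times\R^q$ and $W=\R^q+\R u$, where $\R^q$ stands for the constant
sections and $u:N\to\R^q$ is an immersion. For any connection, (I$_y$) holds with
$t=u-u(y)$. The Euclidean inner product is written $\langle\,,\rangle$.

\begin{prop}\label{all}
Every Riemannian manifold carries a triple satisfying {\rm(H)} and all
{\rm(I$_y$)}.
\end{prop}

\begin{proof}
Let $u$ be an isometric immersion and $P$ the orthogonal projection onto the image
of $du$. The form $\alpha=-\frac12[dP,P]$ is skew-symmetric, so $\nabla=d+\alpha$
preserves $\langle\,,\rangle$. Along a geodesic $u''$ is normal, so $P'u'=u''$ and
$2\alpha u'=-u''$. For $t=v+\lambda u\in W$ we get
$$
\nabla^2_{X,X}t=\lambda(u''+2\alpha u')+(\alpha'+\alpha^2)t=(\alpha'+\alpha^2)t.
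$$
This is (H).
\end{proof}

To make $B$ symmetric we let the fibre metric vary. For a positive definite matrix
function $h$ and a skew-symmetric matrix $\omega$ of $1$-forms, the connection
\begin{equation}\label{conn}
\nabla=d+\Gamma,\qquad \Gamma=\tfrac12h^{-1}(dh+\omega),
\end{equation}
preserves $h$. The Wronskian of $t$ and $s$ is
\begin{equation}\label{W}
h(dt,s)-h(t,ds)+\langle\omega t,s\rangle .
\end{equation}
A constant section $v$ satisfies $\nabla^2_{X,X}v=Bv$ with $B=\Gamma'+\Gamma^2$.
Differentiating $h(v,v)$ twice, we find
\begin{equation}\label{Bvv}
h(Bv,v)=\tfrac12\langle h''v,v\rangle
-\tfrac14\big\langle h^{-1}(h'+\omega)v,(h'+\omega)v\big\rangle .
\end{equation}

\begin{lemma}\label{build}
Let $u:N\to\R^q$ be a smooth map and $\omega$ a skew-symmetric matrix of Killing
$1$-forms. Put $Z=-\omega u:TN\to\R^q$, and assume that
$G(X,Y)=\langle Z(X),du(Y)\rangle$ is symmetric and positive definite. Let $P$ be
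the orthogonal projection onto the image of $du$. Then
\begin{equation}\label{h}
h=ZG^{-1}Z^{*}+Id-P
\end{equation}
is positive definite. With the connection \eqref{conn}, the space $W=\R^q+\R u$
satisfies all {\rm(I$_y$)}, and {\rm(H)} with $B$ symmetric.
\end{lemma}

\begin{proof}
Since $G=Z^*du$ is invertible, $u$ is an immersion. Clearly $h\geq0$. If
$\langle hv,v\rangle=0$, then $v$ lies in the image of $du$ and $Z^*v=0$, so $v=0$.
Moreover $h\,du=Z=-\omega u$. By \eqref{W}, the Wronskian of $u$ and a constant
section vanishes. That of two constant sections is Killing. Now apply Lemma
\ref{wron}.
\end{proof}

\begin{prop}\label{hom}
Every homogeneous space carries a triple satisfying all {\rm(I$_y$)}, and {\rm(H)}
with $B$ symmetric.
\end{prop}

\begin{proof}
Choose finitely many Killing $1$-forms $\theta_a$ spanning $T^*N$, and finitely
many functions $\varphi_j$ whose differentials span $T^*N$. Write
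$\theta_a=\sum_jc_{aj}d\varphi_j$ with smooth $c_{aj}$. On $\R^4$ let
$J(x_1,x_2,x_3,x_4)=(-x_2,x_1,-x_4,x_3)$. The map
$u_{aj}=(c_{aj},\varphi_j,1,c_{aj}\varphi_j)$ satisfies
$\langle Ju_{aj},du_{aj}\rangle=2c_{aj}d\varphi_j$. Put $u=\bigoplus_{a,j}u_{aj}$
and $\omega=-\bigoplus_{a,j}\theta_aJ$. Then $G=2\sum_a\theta_a\otimes\theta_a$,
and Lemma \ref{build} applies.
\end{proof}

\subsection{The sign and the trace of the mean curvature operator}
Given $r\geq1$, fix anticommuting skew-Hermitian matrices $I_0,\dots,I_r$ on some
$\C^d$ with $I_b^2=-Id$, and a unit vector $s$ with $I_0s=is$. For $b\geq1$ the
vector $I_bs$ is orthogonal to $\C s$. We regard $\C^d$ as a real Euclidean space.

\begin{prop}\label{neg}
If $N$ is compact and homogeneous, the triple in Proposition \ref{hom} can be
chosen so that $B(X,X)$ is negative definite for all $X\neq0$.
\end{prop}

\begin{proof}
Let $n=\dim N$. Fix Killing $1$-forms $\eta_1,\dots,\eta_r$ with
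$\sum\eta_b^2\geq g_N$. The letter $C$ denotes constants that depend only on $N$
and the $\eta_b$. Let $\sigma>0$ be small.

{\it Step 1.} There are finitely many smooth functions $a_k\geq0$, $\varphi_k$ and
Killing $1$-forms $\theta_k$ such that $\sum a_k^2=1$ and:
\begin{itemize}
\item[(a)] $|\theta_k|\leq2$ and $|d\varphi_k-\theta_k|\leq\sigma^2$ wherever
$a_k\neq0$;
\item[(b)] $G=\sum a_k^2\,\theta_k\otimes d\varphi_k$ is symmetric and
$G\geq g_N/(2n)$;
\item[(c)] for each unit vector $X$, the sum of $a_k^2$ over the $k$ with
$|\theta_k(X)|\leq\sigma$ is at most $C\sigma$.
\end{itemize}
These conditions survive patching with a partition of unity $\sum\chi_i^2=1$. So it
suffices to satisfy them near a given point $y$.

Divide the unit sphere of $T_y^*N$ into finitely many pieces of positive measure
and diameter at most $\sigma$. Choose a covector $\nu$ in each piece, and let
$w_\nu$ be the normalized measure of that piece. Then
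$\sum w_\nu\nu\otimes\nu\geq(1/n-2\sigma)g_N$. For a unit vector $X$, the $\nu$
with $|\nu(X)|\leq2\sigma$ have total weight at most $C\sigma$.

Let $e^1,\dots,e^n$ be an orthonormal basis of $T_y^*N$. For each index
$k=(\nu,l,\pm)$, choose $\theta_k$ and $\varphi_k$ such that $\theta_k=\nu$ and
$d\varphi_k=\nu\pm\frac12\sigma^2e^l$ at $y$. Put $a_k(y)^2=w_\nu/(2n)$. At $y$ we
have $G=\sum w_\nu\nu\otimes\nu$, and the tensors $\theta_k\otimes d\varphi_k$ span
all bilinear forms. Hence the $a_k^2$ extend to smooth positive functions near $y$
for which $G$ stays symmetric. We normalize their sum to be $1$. Then (a)--(c) hold
on a small neighbourhood of $y$.

{\it Step 2.} For $\lambda>0$ define, on $\bigoplus_k\C^d$,
$$
R=\bigoplus_ke^{i\lambda\varphi_k},\qquad u=R\,(a_ks)_k,\qquad
\omega=-\lambda\bigoplus_k\Big(\theta_kI_0+\sigma^2\sum_{b\geq1}\eta_bI_b\Big).
$$
The operators $R$ and $\omega$ commute. We have $du=\lambda RD_\lambda$ and
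$-\omega u=\lambda RZ_0$, where
$$
D_\lambda=\big((ia_kd\varphi_k+\lambda^{-1}da_k)s\big)_k,\qquad
Z_0=\Big(a_k\big(i\theta_ks+\sigma^2\textstyle\sum_b\eta_bI_bs\big)\Big)_k .
$$
Now $\langle Z_0(X),D_\lambda(Y)\rangle=G(X,Y)$ exactly, so Lemma \ref{build}
applies. The metric \eqref{h} is $h=Rh_\lambda R^{-1}$, where $h_\lambda$ converges
in $C^2$ as $\lambda\to\infty$ to $Id+e$, with
$$
e=Z_0G^{-1}Z_0^*-D(D^*D)^{-1}D^*,\qquad D=(ia_kd\varphi_k\,s)_k.
$$
By (a), the $k$-th components of $D$ and $Z_0$ have norm at most $Ca_k$ and differ
by at most $C\sigma^2a_k$. In particular $|D^*D-G|\leq C\sigma^2$. Together with
(b), this bounds the blocks of $e$:
\begin{equation}\label{ekl}
|e_{kl}|\leq C\sigma^2a_ka_l,\qquad\text{and so}\qquad |e|\leq C\sigma^2 .
\end{equation}

{\it Step 3.} For a unit vector $X$, put $J=\bigoplus_k i\,d\varphi_k(X)$ and
$\omega_0=\omega(X)/\lambda$. By \eqref{Bvv}, $\lambda^{-2}h(BRv,Rv)$ converges,
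uniformly for unit $X$ and $v$, to
\begin{equation}\label{lim}
\tfrac12\langle[J,[J,e]]v,v\rangle
-\tfrac14\big|(Id+e)^{-1/2}([J,e]+\omega_0)v\big|^2 .
\end{equation}
Since the $I_b$ anticommute,
$$
|\omega_0v|^2\geq\sum_k\big(\theta_k(X)^2+\sigma^4\big)|v_k|^2 .
$$
Put $m=\sum a_k|v_k|$. The Cauchy--Schwarz inequality, with (c) and (a)
respectively, gives
\begin{gather*}
m^2\leq|\omega_0v|^2\sum_k\frac{a_k^2}{\theta_k(X)^2+\sigma^4}
\leq C\sigma^{-3}|\omega_0v|^2,\\
\sum_ka_k|d\varphi_k(X)||v_k|\leq\sqrt2\,|\omega_0v|.
\end{gather*}
By \eqref{ekl} and (a), the $(k,l)$ block of $[J,e]$ has norm at most
$C\sigma^2a_ka_l$, and that of $[J,[J,e]]$ has norm at most
$C\sigma^2a_ka_l(|d\varphi_k(X)|+|d\varphi_l(X)|)$. Therefore
\begin{gather*}
|[J,e]v|\leq C\sigma^2m\leq C\sigma^{1/2}|\omega_0v|,\\
|\langle[J,[J,e]]v,v\rangle|\leq C\sigma^2m|\omega_0v|
\leq C\sigma^{1/2}|\omega_0v|^2 .
\end{gather*}
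For small $\sigma$, the expression \eqref{lim} is thus at most
$-\frac18|\omega_0v|^2\leq-\frac18\sigma^4|v|^2$. Fix such a $\sigma$ and then take
$\lambda$ large.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M1}]
By Lemma \ref{crit} and Propositions \ref{nec}, \ref{all}, \ref{hom} and \ref{neg},
it only remains to adjust the trace. Start with one of the triples constructed
above, and call its tensor $B_0$. Taking the direct sum with a triple that satisfies
(H) preserves (H) and (I$_y$).

We add summands of the following kind. Let $\eta_1,\dots,\eta_r$ be $1$-forms with
$\kappa=\sum\eta_b^2$ positive definite, chosen to be Killing if $N$ is homogeneous.
Given functions $\rho>0$ and $\psi$ and a constant $\Lambda$, use \eqref{conn} on
$N\times\C^d$ with
$$
h=\rho\exp(i\psi I_0),\qquad\omega=\Lambda\sum_{b\geq1}\eta_bI_b .
$$
Let $W$ consist of the constant sections only. Then (H) holds with
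$B=\Gamma'+\Gamma^2$. If the $\eta_b$ are Killing, $B$ is symmetric by \eqref{W}
and Lemma \ref{wron}. The operator $h^{-1}\omega$ anticommutes with $I_0$, and its
square is $-\Lambda^2\rho^{-2}\kappa\,Id$. Hence
\begin{equation}\label{trB}
\tfrac2d\tr B=2\nabla d\log\rho+(d\log\rho)^2+d\psi^2-\Lambda^2\rho^{-2}\kappa .
\end{equation}

For (1) and (2), add the summands with $(\rho,\psi,\Lambda)$ equal to $(\rho,0,1)$,
$(\rho^{-1},0,0)$ and $(1,\psi_i,0)$, $i=1,2,\dots$. The right-hand sides of
\eqref{trB} add up to $\rho^{-2}(2d\rho^2-\kappa)+\sum d\psi_i^2$. So the total
trace is $-g_N$ provided that
$$
\sum d\psi_i^2=\rho^{-2}(\kappa-2d\rho^2)-\tfrac2d(g_N+\tr B_0).
$$
Let $\rho=\sum\varepsilon_j\chi_j$, where $\{\chi_j\}$ is a locally finite partition
of unity with compact supports. If the constants $\varepsilon_j>0$ are small enough,
then $4d\rho^2\leq\kappa$ and the right-hand side is positive definite. Nash's
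theorem supplies the $\psi_i$.

For (3) we first write
$$
g_N=\sum_i\rho_i^{-2}\kappa_i,
$$
where the sum is finite, the $\rho_i$ are positive functions, and each $\kappa_i$
is a positive definite sum of $r$ squares of Killing $1$-forms. To do so, embed $TN$
in $N\times\R^r$ by $(\eta_b)$ and extend $g_N$ to a smooth family of positive
definite forms on $\R^r$. This family is compact, so it lies in the interior of the
cone spanned by finitely many constant positive definite forms. Smooth positive
coefficients exist locally, and hence globally by a partition of unity. By splitting
terms we may assume that there are as many as Nash's theorem requires.

Now add one summand for each $i$, with data $(\kappa_i,\rho_i,\psi_i,\Lambda)$. By
\eqref{trB}, the total trace is $\frac d2(T+\sum d\psi_i^2-\Lambda^2g_N)$, where the
tensor $T$ does not depend on $\psi_i$ or $\Lambda$. Choose a constant $c$ with
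$cg_N-T>0$, and solve $\sum d\psi_i^2=cg_N-T$. On the $i$-th summand
$B=-\frac14\Lambda^2\rho_i^{-2}\kappa_i\,Id+O(\Lambda)$. So for large $\Lambda$ the
total $B$ is negative definite, and its trace is $-\frac d2(\Lambda^2-c)g_N$.
Multiplying $g_N$ by $\frac d2(\Lambda^2-c)$ changes neither $B$ nor the harmonic
maps.
\end{proof}

\begin{rem}
On a Grassmannian, $h$ and $\nabla$ are moreover induced by a scalar product on $W$.
Suppose that a Takahashi triple on $N$ has this property. By Theorem \ref{Nag}, the
map $N\to Gr_p(W)$, $y\mapsto S_y$, sends geodesics to geodesics. Its differential
is therefore parallel, and it is injective because (I$_y$) holds somewhere. So $N$
has a totally geodesic immersion into a Grassmannian. The do Carmo--Wallach
construction rests on this scalar product, so from now on the target is a
Grassmannian.
\end{rem}

\section{A refinement of the theory of do Carmo and Wallach}

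Let $M$ be compact, let $(V,\nabla)$ be as in \S\ref{Grass}, and let $A$ be a
self-adjoint endomorphism of $V$. Give the finite-dimensional space
$W=\Ker(\Delta+A)$ the $L^2$-scalar product. Let $ev:M\times W\to V$ be the
evaluation map, and $\mathrm H(W)$ the space of self-adjoint endomorphisms of $W$.

By \S\ref{Grass}, a full harmonic map with data $(\nabla,A)$ is given by
$\Psi=ev\circ T$ with $T:\K^{p+q}\to W$ injective. Its gauge equivalence class
determines, and is determined by, $C=TT^*$. Hence
\begin{equation}\label{moduli}
\mathcal M(\nabla,A)=\{C\in\mathrm H(W)\mid C\geq0,\ ev\,C\,ev^*=Id_V,\
ev\,C\,\nabla ev^*=0\}.
\end{equation}
For $A=-\mu\,Id$ this is \cite[Theorem 5.5]{Nag}, and the passage to general $A$ is
purely formal. The set \eqref{moduli} is convex, and it is compact because
$\tr C=q\,\mathrm{Vol}(M)$ on it.

To study it, we filter $\mathrm H(W)$ by the order of vanishing of $ev_xC\,ev_y^*$
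along the diagonal of $M\times M$. For holomorphic sections this filtration is
familiar from Gaussian maps \cite{Wahl}. On a surface, the tensors obtained below
are analogues of the holomorphic differentials of Calabi \cite{Cal} and of Eells and
Wood \cite{EW}. Put
$$
P_{a,b}(C)=(\nabla^aev)\,C\,(\nabla^bev)^*,\qquad
F_k=\{C\in\mathrm H(W)\mid P_{a,0}(C)=0\ \text{for}\ a<k\}.
$$
Since $P_{0,1}=P_{1,0}^*$, the space $F_2$ is the solution space of the homogeneous
equations associated with \eqref{moduli}. If $\mathcal M(\nabla,A)\neq\emptyset$, it
follows that
\begin{equation}\label{dimF}
\dim\mathcal M(\nabla,A)\leq\dim F_2,
\end{equation}
with equality if $\mathcal M(\nabla,A)$ contains a positive definite element.

\begin{thm}\label{symbol}
Let $k\geq2$ and $C\in F_k$. Then $\varsigma=P_{k,0}(C)$ is a symmetric, trace-free
and divergence-free $k$-tensor with values in $\End V$, and
$\varsigma^*=(-1)^k\varsigma$. Moreover $\bigcap_kF_k=0$.
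\end{thm}

\begin{proof}
We use two facts. The first is the Leibniz rule
$\nabla P_{a,b}=P_{a+1,b}+P_{a,b+1}$. The second is that, modulo terms linear in
$ev,\nabla ev,\dots,\nabla^{l-2}ev$, the tensor $\nabla^lev$ is symmetric and all
its traces vanish. This follows from the Ricci identity and $(\Delta+A)ev=0$. The
coefficients of the lower order terms act on $V$ and on the tensor indices, but not
on $W$.

The second fact shows that $\varsigma$ is symmetric and trace-free. By induction on
$b$, the first gives $P_{a,b}=0$ for $a+b<k$ and $P_{a,b}=(-1)^b\varsigma$ for
$a+b=k$. In particular $\varsigma^*=P_{0,k}=(-1)^k\varsigma$.

Let $\mathbf X$ stand for $k-1$ tangent vectors, and put
$$
\Theta(\mathbf X)=\sum_i(\nabla^k_{e_i,\mathbf X}ev)\,C\,(\nabla_{e_i}ev)^* .
$$
We compute the divergence in two ways. From $\varsigma=P_{k,0}$ we get
$$
\sum_i(\nabla_{e_i}\varsigma)(e_i,\mathbf X)
=\sum_i(\nabla^{k+1}_{e_i,e_i,\mathbf X}ev)\,C\,ev^*+\Theta(\mathbf X)
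=\Theta(\mathbf X),
$$
because a trace of $\nabla^{k+1}ev$ involves at most $k-1$ derivatives of $ev$. From
$\varsigma=-P_{k-1,1}$ we get
$$
\sum_i(\nabla_{e_i}\varsigma)(e_i,\mathbf X)
=-\Theta(\mathbf X)-(\nabla^{k-1}_{\mathbf X}ev)\,C\,(A\,ev)^*=-\Theta(\mathbf X).
$$
So the divergence vanishes.

Finally, let $C\in\bigcap F_k$ and $v\in V_x$. The section $C\,ev_x^*v\in W$ solves
$(\Delta+A)t=0$ and vanishes to infinite order at $x$. Aronszajn's unique
continuation theorem \cite{Aro} states that a solution of a second order elliptic
system with real scalar principal part and smooth coefficients cannot vanish to
infinite order unless it is zero. Thus $C\,ev_x^*=0$, and so $ev_xC=0$, for all $x$.
This means that $C=0$.
\end{proof}

\section{Applications}

\subsection{Moduli of harmonic two-spheres}
On a Riemann surface the $(0,1)$-part of a connection is a holomorphic structure,
and every holomorphic bundle over $S^2$ is a sum of line bundles \cite{Gro}. For the
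canonical connection over the round sphere, the eigenspaces of $\Delta$ on $\OO(a)$
are the irreducible $\mathrm{SU}(2)$-modules
\begin{equation}\label{spec}
S^n\C^2,\qquad n=|a|,\ |a|+2,\ |a|+4,\dots
\end{equation}
(see \cite[\S7]{Nag}). For each of them, $ev\,ev^*$ is an invariant function and
$ev\nabla ev^*$ is an invariant $1$-form. The former is a positive constant and the
latter is zero. So a positive multiple of the identity belongs to \eqref{moduli}.
The corresponding map is the {\it standard map}.

\begin{proof}[Proof of Main Theorem \ref{M2}]
Let $z$ be a conformal coordinate and $\varsigma$ a tensor as in Theorem
\ref{symbol}. As $\varsigma$ is trace-free, its components involving both
$\partial_z$ and $\partial_{\bar z}$ vanish. As $\varsigma^*=(-1)^k\varsigma$, it is
determined by $\varsigma(\partial_z,\dots,\partial_z)dz^k$. The vanishing of the
divergence says that this differential is holomorphic. The canonical bundle of $S^2$
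is $\OO(-2)$, so in the complex case we get a real linear injection
$$
F_k/F_{k+1}\to H^0\big(\OO(-2k)\otimes\End V\big)
=\bigoplus_{i,j}H^0\big(\OO(a_i-a_j-2k)\big).
$$
Since $\sum_{k\geq2}\max(d-2k+1,0)=\beta(d)$, the first bound follows from
\eqref{dimF} and $\bigcap F_k=0$.

In the real case, the metric identifies $V_\C=V\otimes\C$ holomorphically with its
dual. In particular the list $(a_i)$ is invariant under change of sign. The
differential has values in $S^2V_\C$ for even $k$ and in $\Lambda^2V_\C$ for odd
$k$. Each $\OO(a_i+a_j)$ with $i<j$ occurs once in both bundles, and contributes
$2\beta(a_i+a_j)$ to the real dimension. Each $\OO(2a_i)$ occurs only in $S^2V_\C$.
It contributes nothing if $a_i\leq0$, and otherwise
$$
2\sum_{k=2,4,\dots}\max(2a_i-2k+1,0)=a_i(a_i-1).
$$
This proves the second bound.

For sharpness, take the round sphere and $V=\bigoplus\OO(a_i)$ with the canonical
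connection. Fix $n\geq\max|a_i|$, and choose $n_i\in\{n,n+1\}$ with $n_i\equiv a_i$
modulo $2$. Let $-A$ act on the $i$-th summand by the eigenvalue belonging to
$W_i=S^{n_i}\C^2$. Then $W=\bigoplus W_i$, and the sum of the standard maps is a
positive definite element of \eqref{moduli}. So equality holds in \eqref{dimF}.

The equations $P_{0,0}(C)=P_{1,0}(C)=0$ are preserved by $C\mapsto C^*$, by the
Leibniz rule. Hence they cut out $F_2\otimes\C$ in $\End W$. Put $d=a_i-a_j$. The
equivariant map $(P_{0,0},P_{1,0})$ sends $\mathrm{Hom}(W_j,W_i)$ to sections of
$\OO(d)\oplus\OO(d-2)\oplus\OO(d+2)$. By \eqref{spec} and Schur's lemma, it
annihilates every submodule $S^m\C^2$ with $m\leq|d|-4$. Since $|n_i-n_j|\leq1$, the
Clebsch--Gordan formula shows that every such $m\geq0$ with $m\equiv d$ modulo $2$
occurs in $\mathrm{Hom}(W_j,W_i)$. These submodules have total dimension
$\beta(|d|)$. Summing over $(i,j)$ gives the first bound.

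In the real case, let $V$ be the sum of the real bundles underlying the $\OO(a_i)$
with $a_i>0$ and of one trivial real line bundle for each $a_i=0$. The operator $A$
and the positive definite element above are real, and
$$
\mathrm H(W)\otimes\C=\bigoplus_{i<j}W_i\otimes W_j\oplus\bigoplus_iS^2W_i .
$$
The same argument, with $d=a_i+a_j$, gives $\beta(|a_i+a_j|)$ dimensions in
$W_i\otimes W_j$. The module $S^2W_i$ is the sum of the $S^m\C^2$ with $m\leq2n_i$
and $m\equiv2a_i$ modulo $4$. Those with $m\leq2|a_i|-4$ have total dimension
$|a_i|(|a_i|-1)/2$. By the symmetry of $(a_i)$, the sum of these numbers is the
second bound.

Both bounds vanish exactly when $\max a_i-\min a_i\leq3$. A convex set of dimension
zero is a point, which proves the last assertion.
\end{proof}

\subsection{The gauge condition for line bundles}
Identify $Gr_n(\C^{n+1})$ with $\C P^n$ by taking orthogonal complements, so that
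$f^*Q$ is a line subbundle of the trivial bundle. We recall the classification of
Eells and Wood \cite{EW}; see also \cite{BJRW}. For each full harmonic map
$f:S^2\to\C P^n$ there are a polynomial curve $F(z)$ spanning $\C^{n+1}$ and an index
$0\leq j\leq n$ such that, away from finitely many points, $f$ is spanned by the
component of $F^{(j)}$ orthogonal to $F,\dots,F^{(j-1)}$. Conversely, every map
obtained in this way is full and harmonic.

Let $\bar F$ be the polynomial with conjugate coefficients. Using the standard
bilinear product, define
$$
\tau_0=1,\qquad
\tau_i(z,w)=\det\big(F^{(a)}(z)\cdot\bar F^{(b)}(w)\big)_{0\leq a,b<i},\qquad
\gamma_i=\partial_z\partial_w\log\tau_i
$$
for $i\leq n+1$. The polynomial $\tau_{n+1}$ is a function of $z$ times a function of
$w$, so $\gamma_0=\gamma_{n+1}=0$. Jacobi's determinant identity gives
$\gamma_i=\tau_{i-1}\tau_{i+1}/\tau_i^2$ for $1\leq i\leq n$, and therefore the Toda
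equations
\begin{equation}\label{toda}
\partial_z\partial_w\log\gamma_i=\gamma_{i-1}-2\gamma_i+\gamma_{i+1}.
\end{equation}
Up to universal constants, the curvature of $f^*Q$ and the form $|df|^2dv$ are the
restrictions to $w=\bar z$ of
\begin{equation}\label{forms}
\Phi\,dz\wedge dw\quad\text{and}\quad(\gamma_j+\gamma_{j+1})\,dz\wedge dw,
\qquad\text{where }\Phi=\gamma_{j+1}-\gamma_j .
\end{equation}

The connection determines the rational function $\Phi$. The difficulty is that a
common factor of $\tau_j$ and $\tau_{j+1}$ may cancel in $\tau_{j+1}/\tau_j$. The next
lemma shows that such a factor reappears as a zero of $\Phi$. The pattern of
multiplicities in its proof is known from the singularities of the one-dimensional
Toda lattice \cite{FH}.

\begin{lemma}\label{pole}
Let $P(z,w)$ be an irreducible factor of $\tau_j$ which depends on both variables.
Then its multiplicity is at most $j(n+1-j)$, and $\Phi$ either has a pole or vanishes
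along the curve $P=0$.
\end{lemma}

\begin{proof}
Let $d_i$ be the multiplicity of $P$ in $\tau_i$. Then $d_0=d_{n+1}=0$. Let $l<j<m$ be
the indices nearest to $j$ with $d_l=d_m=0$.

We work near a general point of the curve, where $P_z$, $P_w$ and all
$\tau_i/P^{d_i}$ are non-zero. After a local change of the coordinate $w$, the curve
is $x=0$, where $x=z-w$. This change multiplies all $\gamma_i$ by one non-vanishing
function of $w$ and preserves \eqref{toda}. Since
$\partial_z\partial_w\log x=x^{-2}$, we have
$$
\gamma_i=d_ix^{-2}+b_i
$$
with $b_i$ holomorphic. For $l<i<m$ we have $d_i>0$, and so
$$
\partial_z\partial_w\log\gamma_i
=\partial_z\partial_w\big(-2\log x+\log(d_i+x^2b_i)\big)
=-2x^{-2}-2b_i/d_i+O(x).
$$
Comparing with \eqref{toda}, we obtain on $x=0$, for $l<i<m$,
$$
d_{i-1}-2d_i+d_{i+1}=-2,\qquad b_{i-1}-2b_i+b_{i+1}=-2b_i/d_i .
$$
The first relation gives $d_i=(i-l)(m-i)$, which proves the bound on $d_j$. It also
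says that $(d_i)$ solves the same linear recurrence as $(b_i)$.

Next, $b_l=\gamma_l$ vanishes on the curve. This is clear if $l=0$. If $l>0$, it
follows from Jacobi's identity, because $d_l=0$ and $d_{l+1}>0$. Two solutions of the
recurrence which vanish at $i=l$ are proportional. So there is a function $c$ on the
curve with $b_i=c\,d_i$ for $l\leq i\leq m$. If $d_{j+1}\neq d_j$, then $\Phi$ has a
double pole. If $d_{j+1}=d_j$, then $\Phi=b_{j+1}-b_j$ vanishes on the curve.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M3}]
Since $\nabla$ is not flat, $\Phi$ is a non-zero rational function. Factors of
$\tau_j$ which depend on one variable do not contribute to $\gamma_j$. By Lemma
\ref{pole},
$$
\gamma_j=\sum_Pd_P\,\partial_z\partial_w\log P,\qquad
d_P\in\mathbf Z,\quad 0\leq d_P\leq j(n+1-j),
$$
where $P$ runs over the irreducible factors of the numerator and denominator of
$\Phi$. For given $n$ and $\nabla$ this leaves finitely many possibilities for
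$\gamma_j+\gamma_{j+1}=2\gamma_j+\Phi$. By \eqref{forms}, the same holds for
$A=-|df|^2$. Each $\mathcal M(\nabla,A)$ has at most one point by Main Theorem
\ref{M2}. This proves (1).

In (2), $\Phi$ is a non-zero constant times $(1+zw)^{-2}$. So only $P=1+zw$ occurs,
and $2\gamma_j+\Phi$ is also a constant times $(1+zw)^{-2}$. Thus $A=-\mu\,Id$ with
$\mu$ constant. By Theorem \ref{Nag}, $\mu$ is an eigenvalue of $\Delta$. The only
point of $\mathcal M(\nabla,A)$ is then the standard map.
\end{proof}

\begin{exam}
The compositions of M\"obius transformations with $S^2\to\R P^2\subset\C P^2$ are
harmonic, induce the flat connection, and have infinitely many different energy
densities. So both parts of Main Theorem \ref{M3} fail for the flat connection. The
sum of the standard maps given by $S^{|k|}\C^2$ and $S^{|k|+2}\C^2$ induces the
canonical connection on $\OO(k)\oplus\OO(k)$ and is not Einstein--Hermitian. So (2)
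fails in rank two.
\end{exam}

\begin{exam}
There are two non-congruent full harmonic maps $S^2\to\C P^{26}$ with the same
connection. For polynomials $p_1,p_2,p_3$ put
$g=(1,p_1)\otimes(1,p_2)\otimes(1,p_3)$. Let $f_-$ be given by $F=g\wedge g'$ and
$j=0$, and $f_+$ by $F=g\otimes g$ and $j=1$, each in the span of its curve $F$. On
$w=\bar z$, the ratio $\tau_{j+1}/\tau_j$ is $|g\wedge g'|^2$ for $f_-$ and
$2|g\wedge g'|^2$ for $f_+$. The curvatures therefore agree, and since $S^2$ is simply
connected the connections are gauge equivalent. By \eqref{forms}, $f_+$ has the larger
energy.

The components of $g\otimes g$ span the same space as the $27$ functions
$p_1^ap_2^bp_3^c$ with $0\leq a,b,c\leq2$. The components of $g\wedge g'$ span the same
space as the $27$ functions $p_i'p_k^ap_l^b$ with $\{i,k,l\}=\{1,2,3\}$, $k<l$ and
$0\leq a,b\leq2$. Each list is linearly independent as a list of monomials in six
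variables $p_i,p_i'$. So both remain independent on a suitable finite subset of
$\C^6$. By Hermite interpolation, choose the $p_i$ so that the curve $(p_i,p_i')$
passes through this subset. Then both maps are full in $\C P^{26}$.
\end{exam}

\end{document}
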